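# Identifying Strange Stars from Tidal Deformability and Radius: an Equation-of-State-Independent Separation in General Relativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether self-bound strange stars exist is still unknown. A relation between the f-mode frequency and the tidal deformability was proposed as a way to identify them for any equation of state, but explicit counterexamples have since been found. In this work, we prove in full general relativity that the relation between tidal deformability and compactness does separate the two classes. We derive a closed-form lower bound on the deformability of bare self-bound stars with squared sound speed at least 2/7. We also derive a closed-form upper bound for stars with a nuclear envelope and an arbitrary core. For radii up to 14 km and compactness between 0.1 and 0.2, the allowed ranges are disjoint. For GW170817-like masses and radii of 11 and 12 km, the guaranteed gap in deformability is 13–44%. The test needs the mass, radius and deformability of one star, and no prior on the core equation of state.

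## I. INTRODUCTION

If strange quark matter is the ground state of the strong interaction [1], some compact stars may be self-bound Strange Stars (SS), whose density stays above the nuclear value up to the surface [2]. Finding one would settle a basic question about dense matter. Above $1M_\odot$, however, their masses and radii overlap with those of Neutron Stars (NS), including hybrid stars with quark cores. A convincing identification must therefore hold for every equation of state (EOS) that the NS core could have.

Pradhan, Shirke and Chatterjee [3] proposed such a test. They argued that SSs and NSs follow different relations between the f-mode frequency and the tidal deformability $\Lambda$, and they compared the two fits by a Bayes factor. Other calculations find that both classes obey the same f-Love relation [4, 5]. Zhang *et al.* [6] recently constructed an SS and an NS with identical mass, $\Lambda$ and f-mode frequency, so this test is not EOS independent.

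The two stars of Ref. [6] do differ in radius. It is known from numerical models that SSs have larger Love numbers than NSs of equal compactness [7, 8], and that a crust enlarges a star while barely changing $\Lambda$ [9]. Those results concern selected or sampled EOSs. They leave open whether some other core, for example a very stiff one behind a strong phase transition, could close the gap. The causal upper limit on $\Lambda$ at fixed mass [10] does not compare the two classes.

In this work, we prove that no core can close the gap in the range stated in the abstract. To our knowledge, this is the first proof of a single-star criterion that separates bare SSs from NSs for every core EOS. The method is a relativistic version of the Clairaut–Radau equation of Newtonian figure theory [11]. It also makes the thin-crust relation between thickness and chemical potential [12] into an inequality that includes the mass of the crust. Compared with the proposal of Ref. [3], the f-mode frequency is replaced by the radius, which the early inspiral alone does not supply. Every new number below is an evaluation of a displayed formula; no simulations are used.

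## II. FORMALISM

We set $G=c=1$ and consider cold, nonrotating perfect-fluid stars with finite central pressure. The energy density $\varepsilon(p)$ is non-decreasing and piecewise smooth, and it may jump. We write $C=M/R$, $\Lambda=2k_2/(3C^5)$, and

$$
h(p)=\int_0^p\frac{dp'}{\varepsilon+p'}=\ln\frac{\mu}{\mu_0},
$$

where $\mu$ is the baryon chemical potential and $\mu_0$ is its surface value. We compare two classes of stars.

**Class S (bare strange stars).** The EOS has $\varepsilon(0)>0$, has no jumps, and satisfies $c_s^2\ge 2/7$. The star has $C\le0.2$, as do all stars with the same EOS and lower central pressure.

The last condition selects the initial part of the mass-radius curve. The sound-speed condition holds for $\varepsilon=3p+4B$. In the quartic bag model [13], with quark chemical potential $\mu_q$,

$$
c_s^2=\frac{2a_4\mu_q^2-m_s^2}{6a_4\mu_q^2-m_s^2},
$$

so the condition reads $m_s^2\le0.4\,a_4\mu_q^2$. This covers the parameter sets SQM4 and SQM5 of Ref. [3].

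**Class N (neutron and hybrid stars).** The low-pressure EOS satisfies

$$
p(h_t)\le p_t,\qquad \int_0^{h_t}p\,dh\le\frac{p_th_t}{4},\qquad h_t=0.03,\quad p_t=1.5\ {\rm MeV\,fm^{-3}}. \tag{1}
$$

Above $h_t$, the EOS is arbitrary. Any number of phase transitions is allowed, and neither causality nor stability is imposed.

Condition (1) is our only nuclear input. With $\mu_0=930.4$ MeV, it concerns $\mu\le959$ MeV, which is below saturation density in standard nuclear models. The pressure is negligible up to neutron drip at $h\simeq0.010$ [14]. Softer matter has the higher pressure at given $\mu$, so the relevant check is the soft EOS of Ref. [15]. It has $p\simeq0.45$ MeV fm$^{-3}$ at $h\simeq0.024$ and reaches $1.5$ MeV fm$^{-3}$ only at $h\simeq0.032$. Since $p(h)$ is convex, chords through these points bound the integral by about $0.008$ MeV fm$^{-3}$, against the allowed $0.011$.

To describe the tide, let $g_{00}=-e^{2\Phi}$, let $m(r)$ be the enclosed mass, and define

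$$
s=\sqrt{1-\frac{2m}{r}},\qquad E=4\pi r^2\varepsilon,\qquad P=4\pi r^2p,\qquad \gamma=\frac{m/r+P}{s},\qquad \delta=\frac{3m/r-E}{\gamma}.
$$

The variable $\delta$ measures the excess of the mean density over the local density, so $\delta\ge0$. A dot denotes $d/dt=rs\,d/dr$, and the center is at $t=-\infty$. With $\kappa=d\varepsilon/dp$, the Tolman–Oppenheimer–Volkoff equations give $\dot\Phi=\gamma$ and

$$
\dot s=s^2-1+\gamma\delta,\qquad \dot\gamma=\gamma(2s-\gamma-\delta),\qquad \dot\delta=\kappa(E+P)-\delta(3s-\gamma-\delta). \tag{2}
$$

The definitions also imply

$$
E+P=1-s^2+\gamma s-\gamma\delta,\qquad (s+\gamma)^2=1+\gamma^2+2P. \tag{3}
$$

Let $H$ be the static quadrupolar metric perturbation [16], and set

$$
w=\dot H/H-s+2\gamma+\delta .
$$

Appendix A shows that $w$ is continuous across density jumps, equals 1 at the center, and obeys

$$
\dot w=4-w^2-(3s-3\gamma-2\delta)\,w. \tag{4}
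$$

The sound speed does not appear in this equation. In the Newtonian limit, $w-1$ is Radau's variable.

The surface value of $w$ determines the deformability:

$$
\Lambda=\mathcal L(C,w)\equiv\frac{b-w}{3C^5\left[5(1-2C)^{-5/2}-(b-w)F\right]}, \tag{5}
$$

where

$$
b=\frac{4(1-C)}{\sqrt{1-2C}},\qquad F=5\int_0^1\frac{v^4\,dv}{(1-2Cv)^3}.
$$

Appendix A also shows that $\mathcal L$ is strictly decreasing in $w$ for $w\ge0$, and strictly decreasing in $C$ for $0<w\le4$.

## III. RESULTS

For class S, define

$$
W(\gamma)=1+1.46\gamma+2.3\gamma^2+4\gamma^3+22\gamma^4,\qquad w_S(C)=W\!\left(\frac{C}{\sqrt{1-2C}}\right). \tag{6}
$$

For class N, put $\varphi=-\frac12\ln(1-2C)$, $u=\varphi+h_t$ and $\chi(z)=(1+2h_t+3z)/4$. Then define, in order,

$$
\begin{gathered}
\xi=4\pi R^2p_t\,\frac{1-2C}{C^2},\qquad
A=e^{-2h_t}\left(\frac{2C}{1-e^{-2u}}\right)^4,\qquad
B=\left(\frac{\tanh(\varphi/2)}{\tanh(u/2)}\right)^5,\\
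q=\sqrt{1-2\xi\chi(A)},\qquad \gamma_t=q\sinh u,\qquad
x_t=1+2\gamma_t-\sqrt{1+\gamma_t^2+8\pi R^2p_t},\\
w_t=1+\frac{3x_t}{7}+\frac{x_t^2}{6},\qquad
Y_N=B\,\frac{4-w_t}{1+w_t}+\frac{5\xi\chi(AB)}{2q},\qquad
w_N=\frac{4-Y_N}{1+Y_N}.
\end{gathered} \tag{7}
$$

Finally, let $\Lambda_S=\mathcal L(C,w_S)$ and $\Lambda_N=\mathcal L(C,w_N)$.

**Theorem.**

1. Every class S star has $w(R)\le w_S$, and hence $\Lambda\ge\Lambda_S$.
2. Every class N star for which $q$ and $x_t$ are real and positive has $w(R)\ge w_N$. Hence $\Lambda\le\Lambda_N$ whenever $w_N\ge0$.
3. If $R\le14$ km and $0.1\le C\le0.2$, then $\Lambda_N<\Lambda_S$. No class N star has the same $(M,R,\Lambda)$ as a class S star in this range.
4. Consider a class S star in this range. Every class N star with the same mass and the same $\Lambda$ has a strictly larger radius.

*Proof.* Parts 1 and 2 are proved in Appendices B and C.

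For part 3, $R\le14$ km gives $4\pi R^2p_t<0.0049$. The quantities $A$, $B$, $u$ and $w_S$ increase with $C$ (see Appendix C for $A$ and $B$), while $(1-2C)/C^2$ decreases. On an interval of $C$, we therefore evaluate $A$, $B$ and $w_S$ at the upper end, and $\xi$ and $\sinh u$ at the lower end. The remaining steps of Eq. (7) are monotone in these inputs. Table I lists the results. In the first five rows $w_N>w_S$, which proves part 3.

**TABLE I.** Bounds valid throughout each interval for $R\le14$ km. Each entry is rounded in the direction that weakens the bound.

| $C$ | $\xi\le$ | $A\le$ | $B\le$ | $q\ge$ | $w_t\ge$ | $Y_N\le$ | $w_N\ge$ | $w_S\le$ |
|---|---|---|---|---|---|---|---|---|
| 0.10–0.12 | 0.392 | 0.479 | 0.374 | 0.714 | 1.088 | 1.070 | 1.415 | 1.263 |
| 0.12–0.15 | 0.259 | 0.566 | 0.462 | 0.801 | 1.120 | 1.001 | 1.498 | 1.382 |
| 0.15–0.17 | 0.153 | 0.614 | 0.513 | 0.882 | 1.169 | 0.887 | 1.649 | 1.486 |
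| 0.17–0.19 | 0.112 | 0.656 | 0.558 | 0.911 | 1.203 | 0.875 | 1.666 | 1.618 |
| 0.19–0.20 | 0.085 | 0.674 | 0.578 | 0.932 | 1.238 | 0.841 | 1.715 | 1.697 |
| 0.20–0.212 | 0.074 | 0.695 | 0.602 | 0.940 | 1.257 | 0.846 | 1.708 | – |

For part 4, let the class S star have compactness $C$. Suppose a class N star of the same mass is no larger, so that its compactness is $C'\ge C$.

If $C'\le0.212$, Table I shows that its surface value of $w$ exceeds $w_S(C)$. Its deformability is then less than

$$
\mathcal L(C',w_S(C))\le\mathcal L(C,w_S(C))=\Lambda_S .
$$

If $C'>0.212$, we apply the general bound (C1) at the surface. There $x=1-(1-3C')/\sqrt{1-2C'}$, which increases with $C'$, so $w>1.268$. Its deformability is then less than

$$
\mathcal L(0.212,1.268)<259<269<\mathcal L(0.2,1.697)\le\Lambda_S .
$$

In both cases the two deformabilities differ. ∎

The range in part 3 includes every star with $M\ge1M_\odot$, $R\le14$ km and $C\le0.2$. It extends to $1.49M_\odot$ at 11 km and to $1.62M_\odot$ at 12 km.

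Table I uses the least favorable radius and interval endpoints, so it understates the gap. Table II evaluates the bounds directly for the two GW170817-like masses used in Ref. [3]. The gaps in $\Lambda$ correspond to about 2–6% in radius.

**TABLE II.** Upper bound $\Lambda_N$ for class N and lower bound $\Lambda_S$ for class S.

| $M/M_\odot$ | $R$ (km) | $w_S$ | $w_N$ | $\Lambda_N$ | $\Lambda_S$ | $\Lambda_S/\Lambda_N$ |
|---|---|---|---|---|---|---|
| 1.26 | 11 | 1.480 | 1.882 | 669 | 918 | 1.37 |
| 1.26 | 12 | 1.405 | 1.869 | 1146 | 1653 | 1.44 |
| 1.475 | 11 | 1.680 | 1.839 | 258 | 291 | 1.13 |
| 1.475 | 12 | 1.557 | 1.833 | 449 | 557 | 1.24 |

The criterion resolves the pair of stars that defeats the f-Love test. Both stars of Ref. [6] have $M\simeq1.496M_\odot$ and $\Lambda\simeq364$. Inverting Eq. (5) with the published values gives:

- The bag-model star, with $R=11.29$ km, has $w\simeq1.50$. This is below 1.715, so it cannot belong to class N.
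- The NS with the thicker crust, with $R=12.11$ km, has $w\simeq2.05$. This is above 1.618, so it cannot belong to class S.

The theorem also gives a test that needs no EOS prior. Reject class N when a $(1-\alpha)$ confidence region for $(M,R,\Lambda)$ lies entirely above the surface $\Lambda=\Lambda_N(M,R)$. By part 2, the probability of a false rejection is at most $\alpha$ for every core EOS. By part 3, every class S star in the stated range is detected once the measurement errors are small enough.

Part 4 has a consequence for binaries. At leading order, contact occurs at the gravitational-wave frequency

$$
f_c=\frac1\pi\sqrt{\frac{M_1+M_2}{(R_1+R_2)^3}} .
$$

Fix both masses and both deformabilities. Any binary of two class S stars in the stated range then has a higher $f_c$ than any binary of two class N stars. This agrees in direction with the higher cutoff frequencies found in simulations of subsolar SS binaries [17].

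## IV. DISCUSSION

We have proved that bare strange stars and neutron stars occupy disjoint regions of $(M,R,\Lambda)$ space, over a range that includes typical binary masses. The reason is visible in Eq. (4). Centrally concentrating the mass raises $w$, and the sound-speed bound limits this effect in a strange star. A nuclear envelope is thick and light, so it raises $w$ by a definite amount that no core can undo.

The radius must be measured separately from the early inspiral. It may come from the end of the inspiral, for which $f_c$ is only a leading-order model. It may also come from X-ray observations of a star of the same mass, assuming that both stars lie on the same branch of one EOS. We have not made a detector forecast.

Some condition on the envelope is unavoidable. A strange star covered by an arbitrarily thin layer of ordinary matter has almost the same $M$, $R$ and $\Lambda$ as a bare one. Such crusted strange stars belong to neither of our classes.

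Part 2 holds for any choice of $(h_t,p_t)$ in Eq. (1), so improved nuclear constraints can be inserted directly. We have not proved separation for $C>0.2$, and the bounds are not claimed to be optimal. Rotation and elasticity are left for future work.

## Appendix A: The tidal equation and its exterior solution

In the variables of Sec. II, the standard equation for $H$ [16] is

$$
\ddot H+(s+\gamma)\dot H=\left[6+4\gamma^2-5E-9P-\kappa(E+P)\right]H. \tag{A1}
$$

Let $j=s-2\gamma-\delta$. Equation (2) and direct expansion give

$$
\dot j=s^2-1-4\gamma s+2\gamma^2+2\gamma\delta+3s\delta-\delta^2-\kappa(E+P),
$$

$$
j^2+(s+\gamma)j=2s^2-5\gamma s+2\gamma^2+3\gamma\delta-3s\delta+\delta^2 .
$$

Since $5E+9P=3(1-s^2)+9\gamma s-5\gamma\delta$, their sum is

$$
\dot j+j^2+(s+\gamma)j=2+4\gamma^2-5E-9P-\kappa(E+P).
$$

Thus $j$ solves the Riccati form of Eq. (A1) with 6 replaced by 2, which is the dipole equation. Subtracting the two Riccati equations, $w=\dot H/H-j$ obeys

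$$
\dot w=4-w^2-(2j+s+\gamma)w,
$$

which is Eq. (4). At the center, $\dot H/H\to2$ and $j\to1$, so $w\to1$.

Where the density drops outward by $\Delta\varepsilon$, the quantity $rH'/H$ drops by $4\pi r^3\Delta\varepsilon/(m+4\pi r^3p)$ [7, 18]. Hence $\dot H/H$ drops by $4\pi r^2\Delta\varepsilon/\gamma$. The variable $\delta$ rises by the same amount, so $w$ is continuous. This includes the surface of a bare star.

Outside the star, $\delta=3s$ and $\gamma=M/(rs)$. Reduction of order from the solution $r^2s^2$ gives

$$
H\propto r^2s^2\left[1+3\Lambda\,(M/r)^5F(M/r)\right].
$$

Using $d(C^5F)/dC=5C^4(1-2C)^{-3}$, we find at $r=R$

$$
w=b-\frac{15\Lambda C^5}{(1-2C)^{5/2}\,(1+3\Lambda C^5F)},
$$

which is equivalent to Eq. (5). For evaluation, with $V=1-2C$,

$$
F=\frac{5}{(2C)^5}\left(\frac1{2V^2}-\frac4V-6\ln V+4V-\frac{V^2}{2}\right).
$$

For $0<v<1$ we have

$$
\frac{d}{dv}\frac{v^4}{(1-2Cv)^2}=\frac{4v^3(1-Cv)}{(1-2Cv)^3}>\frac{4(1-C)v^4}{(1-2Cv)^3}.
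$$

Integration gives $bF<5(1-2C)^{-5/2}$. The denominator of Eq. (5) is therefore positive for $w\ge0$, and $\partial_w\mathcal L<0$.

Along an exterior solution, $\mathcal L(M/r,w(r))$ is constant and $M/r$ decreases. Also $\dot w=4-w^2+3(s+\gamma)w>0$ for $0<w\le4$, because $s+\gamma\ge1$. It follows that $\partial_C\mathcal L<0$ for these $w$.

## Appendix B: The bound for strange stars

We use the following comparison principle here and in Appendix C. Suppose $D$ is bounded near the center and $\dot D\le-\alpha D$, where $\alpha(t)$ has a positive limit as $t\to-\infty$. Then $D\le0$. Indeed, $D\exp\int^t\alpha\,dt$ is non-increasing and tends to zero at the center.

Assume first that $\gamma\le0.26$ throughout the star. Equation (3) and $P\ge0$ give

$$
s\ge s_-\equiv\sqrt{1+\gamma^2}-\gamma\ \ge\ \sigma\equiv1-\gamma+0.49\gamma^2>0.77 .
$$

**Step 1: the density contrast.** Let

$$
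g(\gamma)=2.1\gamma+0.9\gamma^2+1.7\gamma^3+9\gamma^4,\qquad D=\delta-g(\gamma).
$$

Since $\kappa\le7/2$ and $E+P\ge0$, Eqs. (2) and (3) give $\dot D\le-\alpha D+Q(s)$. Here $\alpha=3s+\frac52\gamma-\delta-g-\gamma g'$, which tends to 3 at the center, and

$$
Q(s)=\tfrac72\left(1-s^2+\gamma s-\gamma g\right)-g(3s-\gamma-g)-\gamma g'(2s-\gamma-g).
$$

This function decreases for $s>\gamma/2$, so $Q(s)\le Q(s_-)$. Using $1-s_-^2=2\gamma s_-$,

$$
Q(s_-)=(3s_--g)\left(\tfrac72\gamma-g\right)+\gamma g-\gamma g'(2s_--\gamma-g).
$$

The coefficient of $s_-$ is $\frac{21}2\gamma-3g-2\gamma g'\le0$. Replacing $s_-$ by $\sigma$ therefore gives $Q\le-\Pi_1$, where exactly

$$
\Pi_1=0.63\gamma^2+62.087\gamma^4-248.013\gamma^5-27.85\gamma^6-137.7\gamma^7-405\gamma^8 .
$$

The coefficients change sign once, and $\Pi_1(0.26)>0.003$. By Descartes' rule of signs, $\Pi_1>0$ on $(0,0.26]$. The comparison principle gives $\delta\le g(\gamma)$.

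It follows that $2s-\gamma-\delta\ge2\sigma-\gamma-g>0.6$. Hence $\gamma$ increases outward.

**Step 2: removing the assumption on $\gamma$.** By Step 1, whenever $\max\gamma\le0.26$, the maximum is attained at the surface. For $C\le0.2$, it is then $C/\sqrt{1-2C}<0.259$.

Now $\max\gamma$ depends continuously on the central pressure and tends to zero with it. Along the sequence of class S stars it can never equal 0.26. It therefore stays below that value.

**Step 3: the tidal variable.** For $D=w-W(\gamma)$, Eqs. (2) and (4) give

$$
\dot D=-(w+W+3s-3\gamma-2\delta)D+\left[4-W^2-(3s-3\gamma-2\delta)W-\gamma W'(2s-\gamma-\delta)\right].
$$

The square bracket increases with $\delta$ and decreases with $s$. Inserting $\delta=g$ and $s=\sigma$ bounds it above by $-\Pi_2$, where exactly

$$
\Pi_2=0.02\gamma+0.1636\gamma^2+0.031\gamma^3+175.133\gamma^4-645.98\gamma^5+0.18\gamma^6-228.4\gamma^7-704\gamma^8 .
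$$

After the positive $\gamma^6$ term is dropped, the coefficients change sign once and the value at $0.26$ exceeds $0.016$. Thus $\Pi_2>0$ on $(0,0.26]$.

The coefficient $w+W+3s-3\gamma-2\delta$ tends to 5 at the center, so $w\le W(\gamma)$. At the surface this is part 1 of the theorem. The conversion to $\Lambda$ is valid because $w\ge1$ by Eq. (C1) below.

## Appendix C: The bound for neutron stars

**Step 1: an arbitrary core.** Let $x=1-s+\gamma\ge0$. Equation (2) gives $\dot x=x(2-x)-2\gamma\delta$. Since $\delta\ge0$ and $x\to0$ at the center, $x<2$ everywhere.

Put $w_-(x)=1+3x/7+x^2/6$. Substitution into Eq. (4) leaves the residual

$$
4-w_-^2-\left[3(1-x)-2\delta\right]w_--\dot w_-=\frac{3x^2}{98}+\frac{29x^3}{42}-\frac{x^4}{36}+2\delta\,(w_-+\gamma w_-')\ \ge0 .
$$

The comparison principle, applied to $w_--w$, gives

$$
w\ge1+\frac{3x}{7}+\frac{x^2}{6} \tag{C1}
$$

at every point of any star with non-increasing density. This is the counterpart of the Newtonian fact that Radau's variable is non-negative [11].

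**Step 2: the geometry of the envelope.** Inside the star, $-\Phi=\varphi+h\equiv U$. Define the Komar mass $K=r\gamma e^{\Phi}$, which vanishes at the center and equals $M$ at the surface. Equation (2) gives

$$
\frac{\dot K}{K}=3s-\delta=\frac{E+3P}{\gamma},\qquad \frac{d\gamma}{d\Phi}=-(s+\gamma)+\frac{E+3P}{\gamma}. \tag{C2}
$$

By Eq. (3), $s+\gamma\le\sqrt{1+\gamma^2}+P/\gamma$. Therefore $d\gamma/d\Phi\ge-\sqrt{1+\gamma^2}$, and $\Phi+\operatorname{arcsinh}\gamma$ is non-decreasing outward. It vanishes at the surface, so

$$
\gamma\le\sinh U,\qquad s\ge\sqrt{1+\gamma^2}-\gamma\ge e^{-U}.
$$

Let $\tau=t(R)-t$. Integrating $d\tau/dh=1/\gamma$ and $d\ln r/dh=-s/\gamma$ inward gives

$$
e^{-5\tau}\le B(h)\equiv\left(\frac{\tanh(\varphi/2)}{\tanh(U/2)}\right)^5,\qquad r\le\frac{2M}{1-e^{-2U}}. \tag{C3}
$$

In particular,

$$
r^4e^{2\Phi}\le R^4(1-2C)A(h),\qquad A(h)\equiv e^{-2h}\left(\frac{2C}{1-e^{-2U}}\right)^4 .
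$$

The constants $A$ and $B$ in Eq. (7) are $A(h_t)$ and $B(h_t)$.

Both $A(h)$ and $B(h)$ have the form $G(\varphi+h)/G(\varphi)$, with $G$ decreasing and log-convex. The two choices are $G(U)=e^{-2U}(1-e^{-2U})^{-4}$ and $G(U)=\coth^5(U/2)$. Hence $A(h)$, $B(h)$ and their product are convex and decreasing in $h$, and equal 1 at $h=0$. Log-convexity also shows that they increase with $C$ at fixed $h$.

**Step 3: the mass of the envelope.** Let $\omega(h)$ be any of these three functions, with $\omega_t=\omega(h_t)$. Convexity gives

$$
\omega(h)\le\omega_t+(1-\omega_t)(1-h/h_t).
$$

We have $(\varepsilon+3p)\,dh=dp+2p\,dh$. Integration by parts, $\omega\le1$ and Eq. (1) then yield

$$
\int_0^{h_t}\omega\,(\varepsilon+3p)\,dh\le p_t\left[\omega_t+\frac{1-\omega_t}{4}+\frac{h_t}{2}\right]=p_t\,\chi(\omega_t). \tag{C4}
$$

Define the positive measure $d\nu=-d(K^2)/(2M^2)$, with $h$ increasing inward. From Eqs. (C2) and (C3),

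$$
d\nu=\frac{4\pi r^4e^{2\Phi}}{M^2}(\varepsilon+3p)\,dh\le\frac{\xi}{p_t}A(h)\,(\varepsilon+3p)\,dh. \tag{C5}
$$

Equation (C4) now gives $K\ge qM$ for $h\le h_t$. Since $q>0$, the center lies deeper than $h_t$.

At $h=h_t$, Eq. (C3) gives $\gamma=Ke^{u}/r\ge q\sinh u=\gamma_t$. Also $P\le4\pi R^2p_t$ there. By Eq. (3),

$$
x=1+2\gamma-\sqrt{1+\gamma^2+2P},
$$

which increases with $\gamma$ and decreases with $P$. Thus $x\ge x_t$ at $h=h_t$, and Eq. (C1) gives $w\ge w_t$ there. Moreover $w_t<4$, because $x_t<2$.

**Step 4: propagation to the surface.** Using Eq. (C2), we can write Eq. (4) as

$$
\dot w=4-w^2+3(s+\gamma)w-2w\,\frac{\dot K}{K}\ \ge\ (4-w)(1+w)-2w\,\frac{\dot K}{K}.
$$

For $Y=(4-w)/(1+w)$, this gives

$$
\dot Y\le-5Y+\frac{10w}{(1+w)^2}\frac{\dot K}{K}\le-5Y+\frac52\,\frac{\dot K}{K}.
$$

Integrating from $h_t$ to the surface,

$$
Y(R)\le B\,\frac{4-w_t}{1+w_t}+\frac52\int_0^{h_t}e^{-5\tau}\,\frac{M^2}{K^2}\,d\nu. \tag{C6}
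$$

The factor $e^{-5\tau}$ decreases with $h$, whereas $M^2/K^2$ increases. Chebyshev's integral inequality bounds the integral by $\int e^{-5\tau}d\nu$ times the $\nu$-average of $M^2/K^2$.

With $q_*=K(h_t)/M\ge q$, that average is

$$
\frac{-\ln q_*^2}{1-q_*^2}\le\frac1{q_*}\le\frac1q ,
$$

because the logarithmic mean of $1$ and $q_*^2$ is at least their geometric mean. Equations (C3)–(C5) give $\int e^{-5\tau}d\nu\le\xi\chi(AB)$.

Equation (C6) therefore gives $Y(R)\le Y_N$, that is, $w(R)\ge w_N$. This proves part 2 of the theorem.
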